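# A short proof of the Elbert–Nelli theorem on hypersurfaces of finite strong total curvature in $\mathbb H^n\times\mathbb R$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the structure theorem of Elbert and Nelli for complete hypersurfaces of finite strong total curvature in $\mathbb H^n\times\mathbb R$, $n\ge3$. We show directly that each end is either a bounded graph over a horizontal slice or a graph converging to one vertical hyperplane. All four assertions of their theorem follow, and the hypothesis $H_r=0$ turns out to be unnecessary. The proof uses no blow-up argument, compactness theorem for hypersurfaces, Morse theory, barrier or maximum principle.

## 1. Introduction

Let $X=(x,t):M^n\to\mathbb H^n\times\mathbb R$, $n\ge3$, be a smooth isometric immersion of a complete, connected, orientable manifold. Let $N$ be a unit normal and $A=-\bar\nabla N$ the shape operator. Fix $p_0\in M$ and put
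$$a=|A|,\qquad H=\operatorname{tr}A,\qquad \nu=\langle N,\partial_t\rangle,\qquad \xi=d_M(p_0,\cdot).$$
The immersion has *finite strong total curvature* if, for some $q>n$,
$$\int_M a^q\,\xi^{q-n}+\int_M|\nabla a|^q\,\xi^{2q-n}<\infty. \tag{1}$$
A *vertical hyperplane* is a product $\Pi\times\mathbb R$, where $\Pi\subset\mathbb H^n$ is a totally geodesic hyperplane.

### Previous results

Complete minimal hypersurfaces of finite total curvature in $\mathbb R^{n+1}$ are finitely punctured compact manifolds, by Huber [Hu] and Osserman [O] for $n=2$ and by Anderson [An] in general. Hauswirth and Rosenberg [HR] and Hauswirth, Nelli, Sa Earp and Toubiana [HNST] treated minimal surfaces in $\mathbb H^2\times\mathbb R$. Do Carmo and Elbert [dCE] introduced condition (1) to dispense with minimality in $\mathbb R^{n+1}$. In our setting, the best result known to me is the following.

**Theorem A** (Elbert–Nelli [EN, Theorems 4.7 and 5.1]). *Assume (1). Then:*

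*(i) $X$ is proper.*

*(ii) $M$ is diffeomorphic to a compact manifold minus finitely many points.*

*Let $E$ be an end, that is, a small punctured neighbourhood of one of these points. Let $P_i=\Pi_i\times\mathbb R$, $1\le i\le\ell$, be vertical hyperplanes such that*
$$\partial_\infty E\cap(\partial_\infty\mathbb H^n\times\mathbb R)\subset\partial_\infty(P_1\cup\dots\cup P_\ell). \tag{2}$$
*Assume also:*

*(∗) Some higher order mean curvature $H_r$ vanishes identically, the spheres $\partial_\infty\Pi_i$ bound disjoint open balls, and $\partial E$ lies in the closed region between the $P_i$.*

*Then, as $p\in E$ leaves every compact subset of $M$:*

*(iii) $\operatorname{dist}(X(p),P_1\cup\dots\cup P_\ell)\to0$ uniformly.*

*(iv) $\nu(p)\to0$ uniformly.*

I know of no proof other than the original one. For (i) and (ii), it obtains $a=o(\xi^{-1})$ by adapting the compactness and blow-up arguments of [dCE]. It then uses a theorem of Bessa and Costa [BC] and Morse theory. For (iii) and (iv), it classifies a family of invariant hypersurfaces with $H_r=0$ and determines the signs of their other mean curvatures. It combines these barriers with the maximum principle for $H_r$ to get a half-space theorem, and concludes with sliding and local graph arguments.

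### What is new

We replace these arguments by a direct proof of one statement. Put $\delta=1-n/q\in(0,1)$, and let $\pi_P$ denote nearest-point projection onto a complete totally geodesic hypersurface $P$.

**Theorem B.** *Assume (1). Then $a=O(\xi^{-1-\delta})$ and $X$ is proper. The complement of some compact subset of $M$ is a finite disjoint union of open sets $E_j$. For each $j$ there is a totally geodesic hypersurface $P$ such that $\pi_P\circ X$ maps $E_j$ diffeomorphically onto the complement of a closed geodesic ball in $P$, and one of the following holds.*

- *Horizontal end: $P=\mathbb H^n\times\{0\}$, and $t$ is bounded on $E_j$.*
- *Vertical end: $P$ is a vertical hyperplane, and on $E_j$ we have $\operatorname{dist}(X,P)=O(\xi^{-\delta})$ and $\nu=O(\xi^{-1-\delta})$.*

**Corollary C.** *Theorem A holds without hypothesis (∗). Moreover, under (2) the end $E$ converges to a single one of the $P_i$.*

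The simplification comes from the decay rate $\xi^{-1-\delta}$, which is integrable, unlike a general $o(\xi^{-1})$. The Codazzi equation shows that the tangent planes become horizontal or vertical at the same rate. The limiting hyperplane of a vertical end is then found by integrating along the gradient lines of the height.

Apart from calculus on manifolds and elementary covering theory, we use only the Gauss and Codazzi equations and the Hessian and Bishop–Gromov comparison theorems.

Several of the techniques are classical. Lemma 1 combines the monotonicity computation of Allard and Michael–Simon (see [S]) with the linear isoperimetric argument in negative curvature (cf. [Y]). Lemma 2 is the standard properness argument of [An, BC], also used in [EN]. The identities (6) can be found in [D]. Simple connectivity of $S^{n-1}$ is used as in [An, dCE].

**Conventions.** We assume that $M$ is noncompact, since otherwise there is nothing to prove, and that $t(p_0)=0$. Constants $C$ depend only on $X$, $p_0$ and $q$. We write $B_s=B_s(p)$ for intrinsic balls, $d_p=d_M(p,\cdot)$, and $\|\cdot\|_B$ for the norm of $L^q(B)$. Ambient functions are also regarded as functions on $M$. In particular, this applies to the $1$-Lipschitz functions
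$$\rho=d_{\mathbb H^n}(x,x(p_0)),\qquad \sigma=\max(\rho,|t|).$$
On $M$ we have $\sigma\le\xi$.

## 2. Curvature decay and properness

For a smooth ambient function $\varphi$ and $v\in TM$,
$$\nabla^2\varphi(v,v)=\bar\nabla^2\varphi(v,v)+\langle\bar\nabla\varphi,N\rangle\langle Av,v\rangle. \tag{3}$$
We apply this to two functions. Let $\bar g$ be the ambient metric.

- The function $h_p=\frac12\operatorname{dist}(\cdot,X(p))^2$ satisfies $\bar\nabla^2h_p\ge\bar g$ by Hessian comparison, and $|\bar\nabla h_p|\le d_p$ on $M$.
- The function $b=-\log x_n$, in upper half-space coordinates on $\mathbb H^n$, satisfies $|\bar\nabla b|=1$ and $\bar\nabla^2b=\bar g-dt^2-db^2$. The trace of $\bar\nabla^2b$ on any $n$-plane is therefore at least $n-2\ge1$.

**Lemma 1.** $a\le C\xi^{-1-\delta}$.

*Proof.* Fix $p$ with $a(p)>0$. The function $u=\min(a,1)$ is locally Lipschitz. For $s>0$, the function $I(s)=\|u\|_{B_s}$ is positive, and it is locally absolutely continuous by the coarea formula.

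Let $(\varphi,\lambda)$ be either $(h_p/s,\,n/s)$ or $(b,1)$. On $B_s$ we have $|\nabla\varphi|\le1$ and, by (3), $\Delta\varphi\ge\lambda-|H|$. Multiply the last inequality by $u^q\min\{1,(s-d_p)_+/\varepsilon\}$, integrate by parts, and let $\varepsilon\to0$. For almost every $s$ this gives
$$\lambda I^q\le(I^q)'+\int_{B_s}u^{q-1}\big(q|\nabla a|+|H|u\big).$$
By Hölder's inequality,
$$\max(n/s,1)\,I\le qI'+q\|\nabla a\|_{B_s}+\|Hu\|_{B_s}. \tag{4}$$

*Small radii.* Since $|H|u\le\sqrt n\,a\le qa$, inequality (4) gives, for $s\le1$,
$$(s^{-n/q}I)'\ge-s^{-n/q}\big(\|\nabla a\|_{B_1}+\|a\|_{B_1}\big).$$
As $s\to0$ we have $s^{-n/q}I\to\omega_n^{1/q}u(p)$, where $\omega_n$ is the volume of the Euclidean unit ball. Since $n/q<1$, integration over $(0,1)$ yields
$$u(p)\le C\big(\|a\|_{B_1}+\|\nabla a\|_{B_1}\big). \tag{5}$$
By (1), both $a$ and $|\nabla a|$ lie in $L^q(M)$. Hence $a\to0$ at infinity.

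*Large radii.* Suppose $L=\xi(p)/2$ is large. On $B_L$ we have $\xi\ge L$, so $u=a$ and $|H|\le\frac12$ there. Also $\|\nabla a\|_{B_L}\le CL^{-1-\delta}$ by (1). For $s\le L$, inequality (4) now gives
$$(e^{-s/(2q)}I)'\ge-CL^{-1-\delta}e^{-s/(2q)}.$$
Integrating over $(1,L)$, we obtain
$$\|a\|_{B_1}\le Ce^{-L/(2q)}\|a\|_M+CL^{-1-\delta}\le CL^{-1-\delta}.$$
Together with (5), this proves the lemma outside a compact set. On that set it holds after increasing $C$. ∎

**Lemma 2.** *For large $\xi$ we have $\sigma\ge\xi/2$. In particular, $X$ is proper.*

*Proof.* Let $\gamma$ be a unit-speed minimizing geodesic from $p_0$, and put $h=h_{p_0}\circ\gamma$. Then $h(0)=h'(0)=0$. By (3) and Lemma 1,
$$h''(s)\ge1-s\,a(\gamma(s))\ge1-Cs^{-\delta}.$$
Integrating twice gives $\sigma^2\ge h_{p_0}\ge\frac12\xi^2-C\xi^{2-\delta}$ on $M$. Properness follows because $M$ is complete. ∎

## 3. The tangent planes become horizontal or vertical

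Write $\partial_t=T+\nu N$, so that $T=\nabla t$ and $|T|^2+\nu^2=1$. Since $\partial_t$ is parallel,
$$\nabla_vT=\nu Av,\qquad\nabla\nu=-AT. \tag{6}$$
The ambient Ricci tensor is $-(n-1)(\bar g-dt^2)$, so the traced Codazzi equation reads $\nabla H-\operatorname{div}A=(n-1)\nu T$. With (6), this gives
$$\operatorname{div}(HT-AT)=(n-1)\nu|T|^2+\nu(H^2-a^2). \tag{7}$$

**Lemma 3.** $\min(|\nu|,|T|)\le C\xi^{-1-\delta}$.

*Proof.* Fix $p$ and choose the sign of $N$ so that $\nu_0=\nu(p)\ge0$. Put $\tau=|T(p)|$ and $\varepsilon=\sup_{B_1}a$. By Lemma 1 it suffices to show that $\min(\nu_0,\tau)\le C\varepsilon$.

We may assume $\nu_0,\tau>2\varepsilon$. Then (6) gives $\nu\ge\nu_0/2$ and $\tau/2\le|T|\le2\tau$ on $B_1$. Multiplying (7) by $(1-d_p)_+$ and integrating by parts, we get
$$\nu_0\tau^2\operatorname{vol}B_{1/2}\le C(\varepsilon\tau+\varepsilon^2)\operatorname{vol}B_1\le C\varepsilon\tau\operatorname{vol}B_1.$$
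Since $a$ is bounded, the Gauss equation bounds the Ricci curvature of $M$ from below. Thus $\operatorname{vol}B_1\le C\operatorname{vol}B_{1/2}$ by Bishop–Gromov, and so $\nu_0\tau\le C\varepsilon$. The claim follows because $\max(\nu_0,\tau)\ge1/\sqrt2$. ∎

Choose $R_0\ge1$ so that $|\nu|\ne|T|$ on $\{\xi>R_0\}$. This set is then the disjoint union of two open sets:

- $\mathcal H$, where $|T|<|\nu|$, and hence $|T|\le C\xi^{-1-\delta}$;
- $\mathcal V$, where $|\nu|<|T|$, and hence $|\nu|\le C\xi^{-1-\delta}$.

Every connected subset of $\{\xi>R_0\}$ lies in one of them.

## 4. Proof of Theorem B

Let $P$ be a horizontal slice or a vertical hyperplane. Say that an open set $W\subset M$ *lies over $P$ within distance $D$* if $\operatorname{dist}(X,P)\le D$ on $W$ and $F=\pi_P\circ X|_W$ is a local diffeomorphism.

**Lemma 4.** *Let $\psi$ be $\rho$ or $\sigma$. Suppose that a component $W$ of $\{\psi>R\}\subset M$ lies over $P$ within distance $D$. Let $\Omega\subset P\cap\{\psi>R+D\}$ be open in $P$ and connected. Then $F^{-1}(\Omega)$ is empty or is a finite covering of $\Omega$.*

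*Proof.* Let $K\subset\Omega$ be compact. Since $X$ is proper, every sequence in $F^{-1}(K)$ has a subsequence converging in $M$. The limit satisfies $\psi\ge\min_K\psi-D>R$, so it lies in the component $W$, and hence in $F^{-1}(K)$. Thus $F^{-1}(\Omega)\to\Omega$ is a proper local diffeomorphism. ∎

**The horizontal region.** Let $p\in\mathcal H$. A minimizing geodesic from $p_0$ to $p$ lies in $\mathcal H$ after time $R_0$, so
$$|t(p)|\le R_0+C\int_{R_0}^\infty s^{-1-\delta}\,ds\le C.$$
Also $\nu\neq0$ on $\mathcal H$. Therefore $\mathcal H$ lies over $\mathbb H^n\times\{0\}$ within bounded distance.

**The vertical region.** Here we must find the hyperplane.

**Lemma 5.** *There is $R_1>R_0$ such that each component of $\mathcal V\cap\{\sigma>R_1\}$ lies over a vertical hyperplane $P$ within distance $1$, and satisfies $\operatorname{dist}(X,P)\le C\sigma^{-\delta}$.*

*Proof.* Realize $\mathbb H^n$ as a sheet of the hyperboloid $\langle x,x\rangle=-1$ in Minkowski space $\mathbb R^{n,1}$. Write $N=(\eta,\nu)$ with $\eta\in T_x\mathbb H^n\subset\mathbb R^{n,1}$. The component of $d\eta(v)$ normal to the hyperboloid is $\langle\eta,dx(v)\rangle x$, and $\langle\eta,dx(v)\rangle=-\nu\,dt(v)$. Hence
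$$d\eta(v)=-dx(Av)-\nu\,dt(v)\,x. \tag{8}$$
On $\mathcal V$ put $Y=T/|T|^2$. Then $dt(Y)=1$, $|Y|\le\sqrt2$ and $|dx(Y)|=|\nu|/|T|$. By (6) and Lemmas 1 and 3,
$$a+|\nu|+|dx(Y)|+|\nabla Y|\le C\xi^{-1-\delta}\quad\text{on }\mathcal V. \tag{9}$$
For a large constant $R>R_0+1$, let $U^\pm=\mathcal V\cap\{\max(\rho,\pm t)>R\}$.

*Step 1: flowing upwards.* Let $p\in U^+$, put $m=\max(\rho(p),t(p))$, and let $p_s$, $s\ge0$, be the orbit of $p$ under $Y$. As long as $x(p_s)$ stays within distance $1$ of $x(p)$, we have $\xi(p_s)\ge\max(m-1,|t(p)+s|)$. Over this time interval,
$$\int\xi(p_s)^{-1-\delta}\,ds\le\int_{\mathbb R}\max(m-1,|\tau|)^{-1-\delta}\,d\tau\le Cm^{-\delta}. \tag{10}$$
By (9), the curve $x(p_s)$ has length at most $Cm^{-\delta}$, which is less than $1$ if $R$ is large. So it never reaches distance $1$ from $x(p)$.

The orbit thus has bounded speed and stays in $\mathcal V\cap\{\xi\ge R-1\}$, a closed subset of $M$. It therefore exists for all $s\ge0$, and (10) holds on $[0,\infty)$. In particular, $x(p_s)$ converges to a point $x_\infty$ within distance $Cm^{-\delta}$ of $x(p)$.

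*Step 2: the limiting normal is locally constant.* Fix a Euclidean norm on $\mathbb R^{n,1}$. By (8) and (9), $|d\eta|=O(\xi^{-1-\delta})$ on every subset of $\mathcal V$ where $x$ is bounded. So by (10) the limit $w(p)=\lim_{s\to\infty}\eta(p_s)$ exists. It satisfies $\langle w,w\rangle=1$ and $\langle w,x_\infty\rangle=0$.

Let $c:[0,1]\to U^+$ be a smooth path and $c_s$ its image under the flow. By (9), (10) and Gronwall's inequality, the lengths of the $c_s$ are bounded. On these paths $x$ is uniformly bounded, while $\xi\ge s+\min_c t\to\infty$. Hence the oscillation of $\eta$ on $c_s$ tends to $0$, and $w$ is constant on $c$.

Thus $\Pi^+=\mathbb H^n\cap w^\perp$ and $P^+=\Pi^+\times\mathbb R$ are locally constant on $U^+$. Since $x_\infty\in\Pi^+$,
$$\operatorname{dist}(X(p),P^+)\le Cm^{-\delta}<1. \tag{11}$$

*Step 3: the projection is a local diffeomorphism.* The function $f=\langle\cdot,w\rangle$ on $\mathbb H^n$ is the hyperbolic sine of the signed distance to $\Pi^+$. Its gradient is the tangential part of $w$, has length $\sqrt{1+f^2}$, and spans the kernel of $d\pi_{P^+}$. So we must show that $\langle\eta(p),w\rangle\ne0$.

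Along the orbit $|f|\le\sinh1$, so (8) gives $|\langle d\eta(Y),w\rangle|\le C(a+|\nu|)$. Integrating, and taking $R$ large, we get
$$|\langle\eta(p),w\rangle-1|\le Cm^{-\delta}<1.$$
Hence each component of $U^+$ lies over its hyperplane $P^+$ within distance $1$.

*Step 4: flowing downwards gives the same hyperplane.* Replacing $t$ by $-t$, we obtain locally constant hyperplanes $P^-=\Pi^-\times\mathbb R$ on $U^-$ with the corresponding properties.

Let $p\in\mathcal V$ satisfy $\rho(p)>R+2$, and let $W\subset U^+\cap U^-$ be the component of $\{\rho>R\}$ containing $p$. The set $\Omega=P^+\cap\{\rho>R+1\}$ is connected, because $\dim\Pi^+=n-1\ge2$. It contains $\pi_{P^+}(X(p))$. By Lemma 4, every point of $\Omega$ is within distance $1$ of $X(W)$, and hence within distance $2$ of $P^-$. This forces $\partial_\infty\Pi^+\subset\partial_\infty\Pi^-$, so $P^+=P^-$ at $p$.

The two open sets $\mathcal V\cap\{\max(\rho,\pm t)>R+2\}$ cover $\mathcal V\cap\{\sigma>R+2\}$, and they overlap only where $\rho>R+2$. So $P^+$ and $P^-$ together define a locally constant hyperplane $P$ on their union. Take $R_1=R+2$. The distance estimate is (11) where $t\ge0$, and its downward version where $t\le0$. ∎

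**Conclusion.** We have shown that every component $W$ of $\{\sigma>R_1\}$ lies over a slice or a vertical hyperplane $P$, within some distance $D$. Only finitely many components meet the compact set $\{\sigma=R_1+1\}$. Since $M$ is connected, all the others lie in the compact set $\{\sigma\le R_1+1\}$.

For each of these finitely many $W$, choose a closed geodesic ball $K\subset P$ containing $P\cap\{\sigma\le R_1+D\}$. The set $\Omega=P\setminus K\cong S^{n-1}\times(0,\infty)$ is simply connected, because $n\ge3$. By Lemma 4, $F^{-1}(\Omega)$ consists of finitely many sheets, each mapped diffeomorphically onto $\Omega$.

Let the $E_j$ be all these sheets. The complement of their union is closed and has bounded image under $X$, so it is compact. The estimates in Theorem B follow from the height bound on $\mathcal H$ and Lemmas 1, 2, 3 and 5. ∎

## 5. Proof of Theorem A and Corollary C

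Assertion (i) is Lemma 2.

For (ii), use normal coordinates on $P$ centred at the centre of $K$. They turn $\pi_P\circ X$ into a diffeomorphism $z:E_j\to\{|z|>c\}\subset\mathbb R^n$. Since $X$ is proper and $X(E_j)$ stays at bounded distance from $P$, we have $|z|\to\infty$ exactly when $\xi\to\infty$. The chart $z/|z|^2$ therefore identifies $E_j$ with a punctured ball, with the puncture corresponding to infinity in $M$. Filling in these punctures gives a compact smooth manifold.

For (iii) and (iv), assume only (1) and (2). Outside a compact set, $E$ coincides with some $E_j$.

Suppose $E_j$ were horizontal. As a bounded graph over the exterior of a ball, it would have an asymptotic point at finite height over every point of $\partial_\infty\mathbb H^n$. By (2), finitely many round $(n-2)$-spheres would then cover $S^{n-1}$, which is impossible.

So $E_j$ is vertical, over some $P=\Pi\times\mathbb R$. Theorem B gives $\nu\to0$, which is (iv), and $\operatorname{dist}(X,P)\to0$. It also gives $\partial_\infty\Pi\times\{0\}\subset\partial_\infty E$, so (2) implies
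$$\partial_\infty\Pi\subset\partial_\infty\Pi_1\cup\dots\cup\partial_\infty\Pi_\ell .$$
Since $n\ge3$, two distinct round $(n-2)$-spheres meet in a nowhere dense subset of each. Hence $\Pi=\Pi_i$ for some $i$. This proves (iii), with convergence to the single hyperplane $P_i$. ∎

**Remark on (ii).** In [EN], each end is compactified by an ambient inversion. This adds one point to the end, but does not by itself show that the point has a Euclidean neighbourhood. Sections 3 and 4 supply that fact.

Some use of the product geometry is needed here, because the analogue of (ii) fails in $\mathbb H^{n+1}$. In the half-space model $\mathbb R^n\times\{y>0\}$, take an embedded $\Gamma\cong S^1\times S^{n-2}$ in $\mathbb R^n$, and close off the cylinder $\Gamma\times(0,1]$ by a compact cap. On the cylinder,
$$a+|\nabla a|=O(y),\qquad \xi=|\log y|+O(1),\qquad dM=y^{-n}\,dy\,d\Gamma .$$
So (1) holds for every $q>n$. Yet the end is not simply connected at infinity, and so it is not a punctured ball.
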